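\documentclass[letterpaper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{set}[thm]{Setting}

\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\def\B{{\mathbf B}}
\def\cD{\mathscr{D}}
\def\cO{\mathscr{O}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\me{\widetilde\alpha}
\def\tV{\widetilde V}
\def\gr{\mathrm{Gr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\newcommand{\Mustata}{Musta\c{t}\u{a}}

\begin{document}

\title{Precise Inversion of Adjunction for the minimal exponent}
\author{Claude}
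\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single concave function gives the minimal exponent of a local complete intersection $Z$, of a hypersurface section $\{h=0\}$, and of every base change of $h\colon Z\to\A^1$ to a smooth variety. This turns Chen's Inversion of Adjunction into an equality and yields a sharp effective version of it. For families over a base of any dimension, we compute the minimal exponent of the total space, in the optimal range, from a discriminant on the base.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $X$ be a smooth complex algebraic variety and $Z\subset X$ a local complete intersection of pure codimension $r\geq1$. The \emph{minimal exponent} $\me(X,Z)$ was defined by Saito~\cite{Sai94} when $r=1$, and by Chen, Dirks, \Mustata{} and Olano~\cite{CDMO} in general. Its truncation at $r$ is the log canonical threshold, and its values beyond $r$ detect higher Du Bois and higher rational singularities. Section~\ref{subsec:me} collects the facts we need about it and about its local version $\me_x(X,Z)$.

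Let $H$ be a hypersurface in $X$ that contains no irreducible component of $Z$. Chen's Inversion of Adjunction~\cite[Theorem~1.1]{Che} states that, for a rational number $c>0$,
\begin{equation}\label{eq:chen}
\me(X\setminus H,Z\setminus H)>c\ \text{ and }\ \me(X,Z\cap H)\geq c+1\quad\Longrightarrow\quad\me(X,Z)>c.
\end{equation}
The conclusion is qualitative, and the condition on $Z\cap H$ is not necessary. We replace~\eqref{eq:chen} by exact statements.

Suppose that $H$ is defined by a function $h$. Given a regular function $p$ on a smooth irreducible variety $S$, put
\[
Z_p:=Z\times_{\A^1}S=\{(x,\sigma)\in Z\times S\mid h(x)=p(\sigma)\}\subset X\times S.
\]
For $p=0$ this is $(Z\cap H)\times S$, and for the identity of $\A^1$ it is $Z$. We assign to the zero function the minimal exponent $0$.

\begin{thm}\label{thm:main}
Let $x$ be a singular point of $Z\cap H$. There is a concave function $a\colon[0,\infty)\to\R$, which is the minimum of finitely many affine functions with rational coefficients and slopes in $[0,1]$, with the following properties. We write $a(\infty)=\lim_{b\to\infty}a(b)$.
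\begin{enumerate}
\item For every $S$, every $p$ and every $\sigma\in p^{-1}(0)$,
\[
\me_{(x,\sigma)}(X\times S,Z_p)=1+a\big(\me_\sigma(p)\big).
\]
\item We have $a(0)=\me_x(X,Z\cap H)-1$, $a(\infty)=\me_x(X,Z)$, and $a(1)=\min\{a(0)+1,a(\infty)\}$.
\item If $\me_x(X,Z)<\me(X\setminus H,Z\setminus H)$, then $a$ is strictly increasing on $[0,1]$.
\end{enumerate}
\end{thm}

The implication~\eqref{eq:chen} amounts to the inequality $a(\infty)>a(0)$ in the situation of~(3); it is not used in our proofs. When $Z$ is smooth, $a$ has slope $1$ and~(1) is the Thom--Sebastiani theorem. In general,~(1) shows that the cyclic cover $h=u^m$ has minimal exponent exactly $\me_x(X,Z\cap H)+a'(0)/m$ for all large $m$.

Concavity also makes~\eqref{eq:chen} effective. Suppose that $Z$ is cut out by a regular sequence $f_1,\dots,f_r$. Let $\cI^\gamma\subset\cO_X$ be the ideal of functions whose pull-back to each standard chart of $X\times\P^{r-1}$ lies in the microlocal ideal $\tV^\gamma(\sum y_if_i)$; see Section~\ref{subsec:micro}. Its zero locus is $\{x\mid\me_x(X,Z)<\gamma\}$. If $Z$ is a reduced hypersurface and $\gamma\leq\me(X,Z)+1$, it is a Hodge ideal~\cite[\S2]{DM}.

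\begin{thm}\label{thm:eff}
Let $0<c<c'\leq c+1$ be rational numbers and $N\geq0$ an integer. If $h^N\in\cI^{c'}$ and $\me(X,Z\cap H)\geq c+1$, then
\[
\me(X,Z)\geq c+\frac{c'-c}{N+1}.
\]
\end{thm}

By the Nullstellensatz, such an $N$ exists precisely when $\me(X\setminus H,Z\setminus H)\geq c'$. For every $c$ and $N$ there are examples with equality (Example~\ref{eg:sharp}). For isolated hypersurface singularities and smooth $H$, a lower bound of a different kind, in terms of Teissier's polar invariant, was proved by Dirks and \Mustata~\cite{DM}, after~\cite{Loe84,EM}; compare Example~\ref{eg:break}.

We next turn to sections of any codimension, that is, to families over a smooth irreducible variety $T$ of positive dimension. Here we obtain a condition that is both necessary and sufficient. We view a b-divisor $\B$ on $T$ as a function $E\mapsto\B(E)\in\Q$ on prime divisors over $T$. Let $p\colon S\to T$ be a dominant morphism from a smooth irreducible variety and $F$ a prime divisor over $S$, with log discrepancy $A_S(F)$. The restriction of $\ord_F$ to $\C(T)$ is either trivial or of the form $m\cdot\ord_E$, and we put $(p^*\B)(F)=0$ or $m\B(E)$ accordingly. We call $(S,p^*\B)$ \emph{log canonical} if $(p^*\B)(F)\leq A_S(F)$ for all $F$, and \emph{klt} if all these inequalities are strict. A subscript $S$ denotes base change.

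\begin{thm}\label{thm:fam}
Let $X\to T$ be a smooth morphism and $Z\subset X$ a local complete intersection of pure codimension $r$ that is flat over $T$. Let $c_0$ and $c_1\leq c_0+1$ be rational numbers such that $\me(X_\tau,Z_\tau)\geq c_0$ for all $\tau\in T$ and $\me(X_\tau,Z_\tau)\geq c_1$ for general $\tau$. For each rational $c\leq c_1$ there is an effective b-divisor $\B_c$ on $T$ such that, for every dominant $p\colon S\to T$ as above,
\begin{enumerate}
\item $\me(X_S,Z_S)\geq c$ if and only if $(S,p^*\B_c)$ is log canonical;
\item when $c<c_1$, $\me(X_S,Z_S)>c$ if and only if $(S,p^*\B_c)$ is klt.
\end{enumerate}
The coefficient $\B_c(E)$ is a convex, piecewise affine function of $c$. It vanishes if and only if $\me(X_\tau,Z_\tau)\geq c$ for a general point $\tau$ of the center of $E$.
\end{thm}

Thus~\eqref{eq:chen} corresponds to the case where $T$ is a curve and $\B_c=0$. The bound $c_0+1$ cannot be raised (Example~\ref{eg:range}). In the range of the log canonical threshold, $\B_c$ is a form of the discriminant of Kawamata~\cite{Kaw}, and Theorem~\ref{thm:fam} is modeled on the Inversion of Adjunction for fibrations in Ambro's work~\cite{Amb}. Beyond that range it has the following consequence.

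\begin{thm}\label{thm:dbrat}
Let $Z\to T$ be a flat morphism whose fibers are local complete intersections with $k$-rational singularities, and whose general fiber has $(k+1)$-rational singularities. There is an effective b-divisor $\B$ on $T$ such that, for every dominant $p\colon S\to T$ as above, $Z_S$ has $(k+1)$-Du Bois (resp.\ $(k+1)$-rational) singularities if and only if $(S,p^*\B)$ is log canonical (resp.\ klt).
\end{thm}

All our results concern local complete intersections. For general normal varieties, Inversion of Adjunction for $k$-rational singularities is due to Kawakami and Witaszek~\cite{KW}. We also leave the following finiteness property open.

\begin{question}
If $Z$ is proper over $T$, is $\B_c$ the pull-back of a $\Q$-divisor on a single birational model of $T$?
\end{question}

\subsection{Outline}
Our main tool is the theorem of Davis, L\H{o}rincz and Yang~\cite{DLY} that reads off the minimal exponent from the poles of $\int|f|^{2s}$. We insert a factor $|t|^{2b-2}$, where $t$ defines a smooth divisor. The poles then lie on lines in the $(s,b)$-plane, as in the work of Sabbah~\cite{Sab} and Loeser~\cite{Loe89}, and these lines define a concave function. The difficulty is that a pole could cancel at the value of $b$ we care about. In Section~\ref{sec:bg} we recall the background and prove a transformation rule (Lemma~\ref{lem:prep}). In Section~\ref{subsec:phi} we apply it to cyclic covers, a device taken from~\cite{EM,DM}, to exclude such cancellation. In Section~\ref{subsec:formula} we use toroidalization to find a divisor over the base that computes the minimal exponent (Theorem~\ref{thm:formula}). The theorems above follow from this.

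\section{Background}\label{sec:bg}

Neighborhoods are taken in the Zariski topology. Smooth varieties other than $S$, $T$ and their models may be disconnected. Unless stated otherwise, the function $f$ is nonzero on every component.

\subsection{The minimal exponent}\label{subsec:me}
We write $\me(f)$ for the minimal exponent of the hypersurface $\{f=0\}$. The minimal exponent of a smooth or empty subscheme is $\infty$. We use the following facts; (M1)--(M4) are in~\cite{MP20,CDMO}, and (M5) is in~\cite{MP22,CDMO,CDM}. See also~\cite[\S2]{Che}.

\begin{enumerate}
\item[(M1)] The function $x\mapsto\me_x(X,Z)$ is lower semicontinuous, takes finitely many values, and has minimum $\me(X,Z)$. The difference $\me_x(X,Z)-r$ does not depend on the embedding. We have $\lct_x(f)=\min\{\me_x(f),1\}$.
\item[(M2)] If $Z$ is cut out by a regular sequence $f_1,\dots,f_r$, then
\[
\me_x(X,Z)=\min_{y\in\P^{r-1}}\me_{(x,y)}(y_1f_1+\dots+y_rf_r).
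\]
\item[(M3)] If $q\colon X'\to X$ is a morphism of smooth varieties and $f\circ q$ is nonzero near $w$, then $\me_w(f\circ q)\leq\me_{q(w)}(f)$, with equality if $q$ is smooth. (Apply the Restriction Theorem to the graph of $q$.)
\item[(M4)] Let $\rho\colon X\to T$ be smooth, with $f$ nonzero on every component of every fiber. Then $w\mapsto\me_w(f|_{X_{\rho(w)}})$ is lower semicontinuous and takes finitely many values. It equals $\me_w(f)$ over a dense open subset of $T$.
\item[(M5)] $Z$ has $k$-Du Bois (resp.\ $k$-rational) singularities if and only if $\me(X,Z)\geq k+r$ (resp.\ $>k+r$).
\end{enumerate}

\subsection{The microlocal $V$-filtration}\label{subsec:micro}
Let $B_f=\bigoplus_{j\geq0}\cO_X\partial^j\delta$ be the direct image of $\cO_X$ under the graph embedding $X\to X\times\A^1$ of $f$, where $\partial$ is the coordinate vector field of $\A^1$. Let $V^\bullet B_f$ be its Kashiwara--Malgrange filtration. For an integer $k\geq0$ and $\lambda\in(0,1]$, put
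\[
\tV^{k+\lambda}(f):=\Big\{u\in\cO_X\ \Big|\ u\partial^k\delta\in V^\lambda B_f+\sum_{j<k}\cO_X\partial^j\delta\Big\}.
\]
This is a decreasing, discrete and left-continuous filtration by coherent ideals; see~\cite{Sai16} and~\cite[\S2]{DM}. For a regular function $u$, or a section of a line bundle, we write
\[
\nu(f;u):=\sup\{\gamma\mid u\in\tV^\gamma(f)\}>0,
\]
and $\nu_w(f;u)$ for the same number computed in the stalk at $w$. By~\cite{Sai16}, $\nu(f;1)=\me(f)$, and $\me(f)\geq k+\lambda$ if and only if $\partial^j\delta\in V^\lambda B_f$ for all $j\leq k$.

Suppose now that $\gamma=k+\lambda<\me(f)+1$, this time with $\lambda\in[0,1)$. Then
\begin{equation}\label{eq:low}
\partial^j\delta\in V^{>\lambda}B_f\quad\text{for all }j<k.
\end{equation}
The lower-order terms in the definition can therefore be dropped:
\begin{equation}\label{eq:nu}
\nu(f;u)>\gamma\iff u\partial^k\delta\in V^{>\lambda}B_f,\qquad
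\nu(f;u)\geq\gamma\ \Longrightarrow\ u\partial^k\delta\in V^{\lambda}B_f.
\end{equation}
For $\lambda=0$, the second statement uses $\partial V^1\subset V^0$.

Let $f\oplus g$ denote the function $f(x)+g(x')$ on a product. At a point $(w,w')$ with $f(w)=g(w')=0$, the Thom--Sebastiani theorem~\cite{Sai94,MSS} gives
\begin{equation}\label{eq:ts}
\me_{(w,w')}(f\oplus g)=\me_w(f)+\me_{w'}(g),\qquad
\tV^\gamma(f)\cdot\tV^{\gamma'}(g)\subset\tV^{\gamma+\gamma'}(f\oplus g).
\end{equation}

\subsection{Archimedean zeta functions}\label{subsec:zeta}
A \emph{test form} is a compactly supported $C^\infty$ form of top degree.

\begin{thm}[{\cite[Theorems 1.1 and 1.6]{DLY}}]\label{thm:dly}
Consider the meromorphic functions $\Gamma(s+1)^{-1}\int_X|f|^{2s}|u|^2\xi$, where $u$ is a fixed regular function and $\xi$ runs over all test forms.
\begin{enumerate}
\item For $u=1$, their largest pole is $-\me(f)$. They are entire if $\me(f)=\infty$.
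\item For $0\leq\gamma<\me(f)+1$, we have $\nu(f;u)>\gamma$ if and only if none of them has a pole $\geq-\gamma$.
\end{enumerate}
\end{thm}

Let $t=(t_1,\dots,t_k)\colon X\to\A^k$ be a smooth morphism, $k\geq0$, and put
\[
\zeta(\xi;s,b):=\frac1{\Gamma(s+1)}\int_X|f|^{2s}\prod_{i=1}^k|t_i|^{2b_i-2}\,\xi .
\]
We recall how this is continued to $\C\times\C^k$, following~\cite{Ati}. On a log resolution of $ft_1\cdots t_k$, the integral is a finite sum of integrals of the form $\int\prod_j|y_j|^{2e_j}\chi$. Here the $e_j$ are affine in $(s,b)$, and $\chi$ is a test form that is entire in $(s,b)$. One integrates by parts using
\begin{equation}\label{eq:ibp}
\partial_y\partial_{\bar y}|y|^{2e+2}=(e+1)^2|y|^{2e}.
\end{equation}
It follows that $\zeta$ is a meromorphic family of distributions, whose order is bounded when $(s,b)$ and the support of $\xi$ stay in compact sets. Its poles lie on the hyperplanes
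\[
\ord_G(f)\,s+\sum_i\ord_G(t_i)\,b_i+A_G+j=0,\qquad j=0,1,2,\dots,
\]
where $G$ runs over finitely many divisors on the resolution and $A_G\geq0$ is the log discrepancy of $G$ for the pair $(X,\{t_1\cdots t_k=0\})$.

The hyperplanes with $\ord_G(f)=0$ contain no point at which all $b_i>0$. The others have the form $s=-\ell(b)$, where $\ell$ is affine with non-negative rational coefficients. These $\ell$ have only finitely many linear parts, and only finitely many of them have $\ell(0)$ below a given bound.

We say that $\ell$ is \emph{polar on} an open set $U$ if $\zeta(\xi;s,b)$ has a pole along $s=-\ell(b)$ for some $\xi$ supported in $U$. It is \emph{polar at} $w$ if it is polar on every neighborhood of $w$. By a partition of unity, if $\zeta(\xi;s,b)$ has a pole along $s=-\ell(b)$, then $\ell$ is polar at some point of the support of $\xi$. Multiplying $f$ or a $t_i$ by a unit does not change the polar functions. In particular, if $t_i$ is invertible on $U$, then the functions polar on $U$ do not involve $b_i$, and $t_i$ can be omitted. There is a converse.

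\begin{lem}\label{lem:shift}
If $\ell$ is polar on $X$ and does not involve $b_i$, then $\ell$ is polar on $\{t_i\neq0\}$.
\end{lem}

\begin{proof}
Expand $\zeta$ in powers of $s+\ell(b)$. Let $R(\xi;b)$ be the coefficient of a negative power such that $R(\xi_0;b)\not\equiv0$ for some $\xi_0$. If the lemma fails, the distribution $R(\,\cdot\,;b)$ is supported on $\{t_i=0\}$. For $b$ in a small general ball, its order near the support of $\xi_0$ is bounded. Hence $R(|t_i|^{2N}\xi_0;b)=0$ on that ball, for some $N$. Multiplying $\xi_0$ by $|t_i|^{2N}$ is the same as replacing $b_i$ by $b_i+N$, which does not change $\ell$. So the meromorphic function $R(\xi_0;b)$ vanishes on an open set, a contradiction.
\end{proof}

\subsection{A preparation lemma}
For $\gamma<1$, the next lemma is the transformation rule for multiplier ideals. Related statements for Hodge ideals under finite maps are in~\cite[\S3]{DM}.

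\begin{lem}\label{lem:prep}
Let $\pi\colon Y\to X$ be a projective, surjective and generically finite morphism of smooth irreducible varieties, and put $f'=f\circ\pi$. Let $\eta$ be a section of $\omega_X$ and let $\gamma<\me(f')+1$. If $\nu(f;\eta)>\gamma$, then $\nu(f';\pi^*\eta)>\gamma$.
\end{lem}

\begin{proof}
For every $\cD_Y$-module $\cM$ there is a natural map
\[
\pi_*(\omega_Y\otimes\cM)\to\omega_X\otimes\cH^0\pi_+\cM .
\]
We use three consequences of Saito's direct image theorem; see~\cite[3.3.17, 5.3.1]{Sai88} and~\cite[2.14]{Sai90}.
\begin{enumerate}
\item[(i)] Suppose that $(\cM,F)$ is a direct summand of the filtered $\cD$-module of a mixed Hodge module, and that $F_{k-1}\cM=0$. Then the above map is injective on $\pi_*(\omega_Y\otimes F_k\cM)$. Indeed, the filtered direct image is strict, and its first step is $\mathbf R\pi_*(\omega_Y\otimes F_k\cM)$.
\item[(ii)] For $\cN=\cH^0\pi_+B_{f'}$ we have $V^\lambda\cN=\cH^0\pi_+V^\lambda B_{f'}$ and $\gr_V^\lambda\cN=\cH^0\pi_+\gr_V^\lambda B_{f'}$.
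\item[(iii)] Adjunction gives a morphism of Hodge modules $\cO_X\to\cH^0\pi_+\cO_Y$, and hence a morphism of $\cD$-modules $B_f\to\cN$. On lowest Hodge pieces it induces the pull-back of forms $\omega_X\to\pi_*\omega_Y$. This can be checked where $\pi$ is \'etale, because $\pi_*\omega_Y$ is torsion-free.
\end{enumerate}

Suppose that $\nu(f';\pi^*\eta)=k+\lambda\leq\gamma$, with $k$ an integer and $\lambda\in[0,1)$. Let $\cM=\gr^\lambda_VB_{f'}$, filtered by the order in $\partial$. Up to a shift of the filtration, this is a summand of the vanishing cycles of $f'$. We have $F_{k-1}\cM=0$ by~\eqref{eq:low}. By~\eqref{eq:nu}, the section $e=\pi^*\eta\otimes\partial^k\delta$ lies in $\omega_Y\otimes V^\lambda B_{f'}$ and has nonzero class in $\omega_Y\otimes F_k\cM$. By (i) and (ii), the image of $e$ in $\omega_X\otimes\cN$ does not lie in $\omega_X\otimes V^{>\lambda}\cN$.

By (iii), this image comes from $\eta\otimes\partial^k\delta\in\omega_X\otimes B_f$. Since $\me(f)\geq\me(f')$ by (M3), we can apply~\eqref{eq:nu} to $f$ and get $\eta\otimes\partial^k\delta\in\omega_X\otimes V^{>\lambda}B_f$. Morphisms of $\cD$-modules preserve $V$-filtrations, so this is a contradiction.
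\end{proof}

\section{Proof of Main Results}

\subsection{The concave function of a smooth divisor}\label{subsec:phi}
Let $t\colon X\to\A^1$ be smooth and put $X_0=\{t=0\}$. Assume that $f$ is nonzero on every component of $X_0$. For $w\in X_0$ and $b\geq0$, define
\[
\varphi_w(b):=\min\{\ell(b)\mid\ell\text{ is polar at }w\text{ for }(f,t)\},
\]
with $\varphi_w=\infty$ if there is no such $\ell$. For each slope only the lowest $\ell$ matters. Thus $\varphi_w$ is the minimum of finitely many non-decreasing affine functions with rational coefficients. It depends on $t$ only through the divisor $X_0$. For each constant $C$, only finitely many functions $\min\{\varphi_w,C\}$ occur as $w$ varies.

Let $X^{(m)}=\{u^m=t\}\subset X\times\A^1$ be the cyclic cover of degree $m$. It is smooth, and so is the function $u$ on it. Let $f^{(m)}$ be the pull-back of $f$ and $w^{(m)}$ the point over $w$.

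\begin{prop}\label{prop:phi}
Put $c=\me_w(f|_{X_0})$.
\begin{enumerate}
\item We have $\varphi_w(0)=c$.
\item For every integer $b\geq1$, we have $\min\{\varphi_w(b),c+1\}=\min\{\nu_w(f;t^{b-1}),c+1\}$.
\item The function $\varphi_w$ is unchanged under smooth pull-back, and the function attached to $(f^{(m)},u)$ is $\varphi_{w^{(m)}}(b)=\varphi_w(b/m)$.
\end{enumerate}
\end{prop}

\begin{proof}
Shrink $X$ so that it is irreducible, has \'etale coordinates $(x,t)$, and satisfies $\me(f)\geq\me(f|_{X_0})=c$. Then $\me(f^{(m)})\geq c$ for all $m$ by (M3), because $\{u=0\}\cong X_0$ and the cover is \'etale elsewhere. Use the coordinates $(x,t)$ and $(x,u)$ to identify test forms with functions. If $\zeta^{(m)}$ is the zeta function of $(f^{(m)},u)$, a change of variables gives
\begin{equation}\label{eq:cover}
\zeta^{(m)}\big(|u|^{2e}\xi(x,u^m);s,b\big)=\frac1m\,\zeta\Big(\xi;s,\frac{b+e}m\Big).
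\end{equation}
We also use the following observation. If $\zeta(\xi;s,b)$ has a pole along $s=-\ell(b)$, its leading Laurent coefficient is a nonzero meromorphic function of $b\in\C$. Therefore:
\begin{enumerate}
\item[($*$)] for fixed $b_0$ and all large $m$, the function $s\mapsto\zeta(\xi;s,b_0+\frac1m)$ has a pole at $-\ell(b_0+\frac1m)$.
\end{enumerate}

(1) By~\eqref{eq:cover} and Theorem~\ref{thm:dly}(1) for $f^{(m)}$, the function $\zeta(\xi;s,1/m)$ has no pole $>-c$. By ($*$), every polar $\ell$ satisfies $\ell(1/m)\geq c$ for large $m$. Hence $\varphi_w(0)\geq c$.

For the reverse inequality we may assume $c<\infty$. As $b\to0^+$, the measure $b|t|^{2b-2}$ on $\C$ tends to a nonzero multiple of the Dirac mass. Taking $\operatorname{Re}s>0$, we see that $b\,\zeta$ has no pole along $b=0$, and that its restriction to this line is a nonzero multiple of the zeta function of $f|_{X_0}$. On every neighborhood of $w$, the latter has a pole at $-c$. So one of the finitely many $\ell$ with $\ell(0)=c$ is polar at $w$.

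(2) Let $0\leq\gamma<c+1$. If $\varphi_w(b)>\gamma$, then near $w$ the functions $s\mapsto\zeta(\xi;s,b)$ have no pole $\geq-\gamma$. Theorem~\ref{thm:dly}(2) gives $\nu_w(f;t^{b-1})>\gamma$.

Conversely, suppose that $\nu(f;t^{b-1})>\gamma$, after shrinking $X$. We apply Lemma~\ref{lem:prep} to $X^{(m)}\to X$ and the form $t^{b-1}dx\wedge dt$, and obtain $\nu(f^{(m)};u^{mb-1})>\gamma$. Since $\tV^\bullet$ is a filtration by ideals, we also have $\nu(f^{(m)};u^{mb})>\gamma$. By Theorem~\ref{thm:dly}(2) and~\eqref{eq:cover}, the function $\zeta(\xi;s,b+1/m)$ has no pole $\geq-\gamma$. This holds for every $m$, so ($*$) gives $\ell(b)\geq\gamma$ for every polar $\ell$. Thus $\varphi_w(b)\geq\gamma$, and~(2) follows.

(3) A smooth morphism is open, and integration along its fibers maps test forms onto the test forms of its image. This proves the first assertion.

By~\eqref{eq:cover}, if $\ell(b)$ is polar at $w$, then $\ell(b/m)$ is polar at $w^{(m)}$. For the opposite direction, let $\xi$ be a test function on $X^{(m)}$. Averaging over the Galois group does not change $\zeta^{(m)}(\xi;s,b)$, so we may assume that $\xi$ is invariant. An invariant monomial $u^i\bar u^j$ is a power of $|u|^2$ times a power of $t$ or of $\bar t$. Given $N$, an invariant function vanishing to sufficiently high order along $u=0$ descends to a $C^N$ function on $X$. Taylor's formula therefore writes $\xi$ as a finite sum $\sum_{e\geq0}|u|^{2e}\xi_e(x,u^m)$, with each $\xi_e$ compactly supported and of class $C^N$. Since $\zeta$ has locally bounded order, \eqref{eq:cover} shows that every function polar on $X^{(m)}$ has the form $\ell((b+e)/m)$, with $\ell$ polar on $X$. This is at least $\ell(b/m)$. Letting $X$ shrink to $w$ completes the proof.
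\end{proof}

\subsection{Some reductions}\label{subsec:red}
As in~\cite{Che}, we will use (M2) to pass to hypersurfaces. We therefore work in the following situation.

\begin{set}\label{set}
The morphism $X\to T$ is smooth, and $f$ is a regular function on $X$ that is nonzero on every component of every fiber. The rational numbers $c_0$ and $c_1\leq c_0+1$ satisfy $\me(f|_{X_\tau})\geq c_0$ for all $\tau$ and $\me(f|_{X_\tau})\geq c_1$ for general $\tau$.
\end{set}

Setting~\ref{set} is preserved by a dominant base change $S\to T$, with the same $c_0$ and $c_1$. By (M3), we always have $\me(f_S)\geq c_0$.

Let $E$ be a prime divisor on a smooth birational model $T'$ of $T$, and let $E^\circ\subset E$ be a smooth dense open subset. The inverse image of $E^\circ$ in $X_{T'}$ is a smooth divisor, so each of its points $w$ has a function $\varphi_w$. We put
\[
\varphi_E:=\min\Big\{c_1,\ \min_{w\text{ over }E^\circ}\varphi_w\Big\}
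\]
for $E^\circ$ sufficiently small. Only finitely many functions $\min\{c_1,\varphi_w\}$ occur, so this stabilizes as $E^\circ$ shrinks. It depends only on a neighborhood of the generic point of $E$, and hence not on $T'$.

\begin{lem}\label{lem:phiE}
In Setting~\ref{set}, the following hold.
\begin{enumerate}
\item $\varphi_E(0)=\min\{c_1,\me(f|_{X_\tau})\}$, where $\tau$ is a general point of the center of $E$.
\item $\varphi_E$ is the minimum of $c_1$ and of finitely many affine functions with rational coefficients and positive slope.
\item Let $S\to T$ be dominant and $F$ a prime divisor over $S$. If $\ord_F$ restricts to $m\cdot\ord_E$, then $\varphi_F(b)=\varphi_E(b/m)$. If it restricts trivially, then $\varphi_F=c_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:phi}(1).

For (2), shrink $T'$ around the generic point of $E$ so that all fibers over $T'\setminus E$ have minimal exponent $\geq c_1$. A polar constant is polar over $T'\setminus E$ by Lemma~\ref{lem:shift}. It is therefore $\geq c_1$, by (M3) and Theorem~\ref{thm:dly}(1).

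For (3), the trivial case follows from~(1). Otherwise, realize $F$ on a smooth model $S'$. Near a general point $\sigma'\in F$, the map $S'\to T'$ is defined and $F\to E$ is smooth. After an \'etale cover, a local equation $t$ of $E$ pulls back to $u^m$, where $u$ defines $F$. Then $S'\to T'$ factors as a morphism smooth at $\sigma'$ followed by the cyclic cover $u^m=t$. By Proposition~\ref{prop:phi}(3), for every $w\in X_{T'}$ over the image of $\sigma'$,
\begin{equation}\label{eq:homog}
\varphi_{(w,\sigma')}(b)=\varphi_w(b/m).
\end{equation}
Taking minima gives the assertion.
\end{proof}

Theorem~\ref{thm:fam} reduces to the following formula.

\begin{thm}\label{thm:formula}
In Setting~\ref{set}, we have
\[
\min\{\me(f),c_1\}=\min_E\varphi_E\big(A_T(E)\big),
\]
where $E$ runs over the prime divisors over $T$. In particular, the minimum on the right is attained.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:fam} assuming Theorem~\ref{thm:formula}]
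Cover $Z$ by finitely many open subsets $U\subset X$ on which it is cut out by a regular sequence $f_1,\dots,f_r$. By flatness, the sequence stays regular on the fibers and after base change. By (M2), it suffices to treat the function $f=\sum y_if_i$ on each standard chart of each $U\times\P^{r-1}$, and then to take the maximum of the resulting b-divisors. So we may assume that we are in Setting~\ref{set}. Define
\[
\B_c(E):=\min\{b\geq0\mid\varphi_E(b)\geq c\}.
\]
By Lemma~\ref{lem:phiE}(2), this is a rational number, and it is convex and piecewise affine in $c$. The criterion for its vanishing is Lemma~\ref{lem:phiE}(1). It implies that only finitely many coefficients are nonzero on each model.

By Lemma~\ref{lem:phiE}(3), $(p^*\B_c)(F)$ is the least $b\geq0$ with $\varphi_F(b)\geq c$. The function $\varphi_F$ increases strictly until it reaches $c_1$. Hence $\varphi_F(A_S(F))\geq c$ if and only if $A_S(F)\geq(p^*\B_c)(F)$. When $c<c_1$, the same holds with strict inequalities. Now apply Theorem~\ref{thm:formula} to $X_S\to S$.
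\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}\label{subsec:formula}

\subsubsection{}
We first prove the inequality $\leq$, in a pointwise form. Let $T'\to T$ be projective and birational, with $T'$ smooth, and let $E\subset T'$ be a prime divisor with local equation $t$. Let $w'\in X_{T'}$ lie over a smooth point of $E$ that belongs to no other component of $K_{T'/T}$, and let $w\in X$ be the image of $w'$. We claim that
\begin{equation}\label{eq:upper}
\min\{\me_w(f),c_0+1\}\leq\varphi_{w'}\big(A_T(E)\big).
\end{equation}
Let $\gamma$ be smaller than the left-hand side. Shrink $X$ around $w$ so that $\me(f)>\gamma$ and $\omega_X$ has a generator $\eta$. Near $w'$, the pull-back of $\eta$ is $t^{A_T(E)-1}$ times a generator of $\omega_{X_{T'}}$. Since $\me(f_{T'})\geq c_0$, Lemma~\ref{lem:prep} gives $\nu_{w'}(f_{T'};t^{A_T(E)-1})>\gamma$. Proposition~\ref{prop:phi}(2) then gives $\varphi_{w'}(A_T(E))>\gamma$, which proves~\eqref{eq:upper}.

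\subsubsection{}
It remains to assume that $\alpha:=\me(f)<c_1$ and to find $E$ with $\varphi_E(A_T(E))\leq\alpha$. Shrinking around a point where $\me_w(f)=\alpha$, we may assume that $X$ and $T$ are irreducible and quasi-projective and that $X\to T$ is surjective.

We apply weak toroidalization~\cite[Theorem~1.1]{ADK}. It gives projective birational morphisms $Y\to X$ and $T'\to T$ from smooth varieties, simple normal crossing divisors $D_Y\subset Y$ and $D\subset T'$, and a compatible toroidal morphism $\psi\colon(Y,D_Y)\to(T',D)$. Moreover, $Y\setminus D_Y$ maps isomorphically onto an open subset of $\{f\neq0\}$. Being toroidal, $\psi$ is \emph{log smooth}: we have $\psi^{-1}(D)\subset D_Y$, and $\psi^*\Omega^1_{T'}(\log D)$ is a subbundle of $\Omega_Y^1(\log D_Y)$.

The map $Y\to X_{T'}$ is proper and birational, so $\psi$ is surjective. By log smoothness, the fiber over any point of $T'\setminus D$ meets $Y\setminus D_Y$, and this open set is smooth over $T$. Hence $T'\to T$ is \'etale outside $D$.

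\subsubsection{}
By Theorem~\ref{thm:dly}(1), the zeta function of $f$ has a pole at $-\alpha$. We pull it back to $X_{T'}$ and use a partition of unity. This yields an open set $V\subset T'$ with \'etale coordinates $(t_1,\dots,t_k,z_1,\dots,z_d)$, in which the components of $D$ are $E_i=\{t_i=0\}$, with the following property. The zeta function of $(f_V,t_1,\dots,t_k)$, restricted to
\[
b=A:=\big(A_T(E_1),\dots,A_T(E_k)\big),
\]
has a pole at $s=-\alpha$. Consequently there is a function $\ell$, polar on $X_V$, with $\ell(A)=\alpha$.

\subsubsection{}
We next reduce to at most one boundary divisor. If $\ell$ is constant, put $W=V\setminus D$ and $E=\emptyset$. Then $\ell$ is polar on $X_W$ by Lemma~\ref{lem:shift}.

Otherwise, write $\ell(b)=\ell(0)+\kappa\langle m,b\rangle$, where $\kappa>0$ and $m$ is a primitive vector of non-negative integers. Choose a sequence of blow-ups of toric strata of $\A^k$ whose fan has $m$ as a ray, and let $V'\to V$ be its pull-back. A maximal cone with generators $m^1,\dots,m^k$ gives a chart of $V'$ with coordinates $(t'_1,\dots,t'_k,z_1,\dots,z_d)$. By a change of variables and a partition of unity, the zeta function of $X_V$ is a sum of zeta functions over these charts, in the variables $b'_j=\langle m^j,b\rangle$. So $\ell$ is polar over one of the charts.

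A polar function has non-negative coefficients, so $m$ lies in the cone of that chart. Since $m$ spans a ray of the fan, we may assume $m=m^1$. Thus $\ell=\ell(0)+\kappa b_1'$. Let $W$ be the open subset $\{t_2'\cdots t_k'\neq0\}$ of the chart, and put $t=t_1'$ and $E=\{t=0\}\subset W$. By Lemma~\ref{lem:shift}, $\ell$ is polar on $X_W$ for $(f_W,t)$. Every component of $E$ has log discrepancy $\langle m,A\rangle$ over $T$, and $\ell$ takes the value $\alpha$ at $b'_1=\langle m,A\rangle$.

The morphism $V'\to V$ is the blow-up of a monomial ideal. Its pull-back to $\psi^{-1}(V)$ is again monomial, so it can be made principal by blowing up boundary strata. Such blow-ups do not change logarithmic differentials. In both cases we therefore obtain a proper birational morphism $Y'\to X_W$, where $Y'$ is smooth with a simple normal crossing boundary and is log smooth over $(W,E)$. Both $f$ and the Jacobian of $Y'\to X_W$ are invertible outside the boundary.

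\subsubsection{}
Finally we move to a general point. From now on, let $z$ denote all the coordinates of $W$ except $t$; when $E=\emptyset$, it denotes all the coordinates. We claim that for every nonzero polynomial $Q$, the function $\ell$ is polar at some point $w\in X_W$ where $Q(z)\neq0$.

By log smoothness, $z$ is a submersion on every boundary stratum of $Y'$. Hence $Y'$ is covered by analytic charts $(y,z)$ in which $f$, $t$ and the Jacobian are units times monomials in $y$. The continuation by~\eqref{eq:ibp} involves only the variables $y$. For a test form $\xi$ and a smooth function $\chi$, we therefore have
\[
\zeta\big(\chi(z)\xi;s,b\big)=\int\chi(z)\,\zeta_z(\xi;s,b)\,dz\,d\bar z,
\]
where the Laurent coefficients of $\zeta_z$ along $s=-\ell(b)$ are smooth and compactly supported in $z$. If the claim fails, the left-hand side has no pole along $s=-\ell(b)$ whenever $\chi$ is supported in $\{Q\neq0\}$. The negative Laurent coefficients of $\zeta_z$ then vanish on $\{Q\neq0\}$, and so for all $z$. Taking $\chi=1$ shows that $\ell$ is not polar on $X_W$, a contradiction.

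If $\ell$ is the constant $\alpha$, choose $Q$ so that $w$ lies in a general fiber. Then $\me_w(f_W)\geq c_1>\alpha$, contradicting Theorem~\ref{thm:dly}(1). So $\ell$ is not constant, and $w$ must lie over $E$. Choose $Q$ so that $w$ lies over $E_0^\circ$ for some component $E_0$ of $E$. Then
\[
\varphi_{E_0}\big(A_T(E_0)\big)\leq\ell(0)+\kappa\langle m,A\rangle=\alpha,
\]
as required.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}
We begin with a local form of Theorem~\ref{thm:formula} over a curve.

\begin{prop}\label{prop:curve}
With the notation of Section~\ref{subsec:phi}, assume that $c=\me_w(f|_{X_0})$ is finite. For every $p\colon S\to\A^1$ and $\sigma\in p^{-1}(0)$,
\[
\min\{\me_{(w,\sigma)}(f_S),c+1\}=\min\{\varphi_w(\lct_\sigma(p)),c+1\}.
\]
\end{prop}

\begin{proof}
For $p=0$ this is Proposition~\ref{prop:phi}(1), so let $p$ be dominant. Shrink $X$ around $w$ so that all fibers of $t$ have minimal exponent $\geq c$, and so that every polar $\ell$ with $\ell(0)<c+1$ is polar at $w$. By (M4), we are in Setting~\ref{set} with $T=\A^1$, $c_0=c$ and $c_1=\min\{c+1,\me(f|_{X\setminus X_0})\}$. If $c_1<c+1$, the constant $c_1$ is polar, so $\varphi_w\leq c_1$. In all cases, the function of the divisor $\{0\}\subset\A^1$ is
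\[
\varphi_{\{0\}}=\min\{\varphi_w,c+1\}.
\]
Remove from $X$ the finitely many fibers other than $X_0$ with minimal exponent $<c_1$. Shrink $S$ so that $\lct(p)=\lct_\sigma(p)=:\beta$.

Let $F$ be a prime divisor over $S$ and $m=\ord_F(p)$. If $m=0$, then $\varphi_F=c_1$ by Lemma~\ref{lem:phiE}(1). If $m>0$, then $\varphi_F(A_S(F))=\varphi_{\{0\}}(A_S(F)/m)\geq\varphi_{\{0\}}(\beta)$. Theorem~\ref{thm:formula} for $X_S\to S$ now gives the inequality $\geq$.

For the converse, choose $F$ on a log resolution $\pi\colon S'\to S$ such that $A_S(F)/\ord_F(p)=\beta$ and $\sigma\in\pi(F)$. For general $\sigma'\in F$, \eqref{eq:upper} and~\eqref{eq:homog} give
\[
\min\{\me_{(w,\pi(\sigma'))}(f_S),c+1\}\leq\varphi_{(w,\sigma')}\big(A_S(F)\big)=\varphi_w(\beta).
\]
The point $(w,\sigma)$ lies in the closure of the points $(w,\pi(\sigma'))$, so we conclude by (M1).
\end{proof}

\subsubsection{}
We now take $X$, $Z$, $H$ and $x\in Z\cap H$ as in the Introduction. We may assume that $Z$ is cut out by a regular sequence $f_1,\dots,f_r$. On the standard charts of $X\times\P^r\times\A^1$, consider
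\[
g=f+y_0(h-t),\qquad\text{where }f=y_1f_1+\dots+y_rf_r .
\]
Let $g_p=f+y_0(h-p)$ be its base change by $p$. Let $P=\{x\}\times\P^r\times\{0\}$, and let $P_0\subset P$ be the hyperplane $y_0=0$. For $w\in P$, put $c_w=\me_w(g|_{t=0})$. For $w\in P_0$, put $\alpha_w=\me_w(f)$. By (M2),
\begin{equation}\label{eq:cayley}
\begin{gathered}
\me_{(x,\sigma)}(X\times S,Z_p)=\min_{w\in P}\me_{(w,\sigma)}(g_p),\\
\me_x(X,Z\cap H)=\min_{w\in P}c_w,\qquad\me_x(X,Z)=\min_{w\in P_0}\alpha_w .
\end{gathered}
\end{equation}

\subsubsection{}
For each $w\in P$ we find a function $a_w$ such that $\me_{(w,\sigma)}(g_p)=a_w(\me_\sigma(p))$ for all $p$. If $c_w=\infty$, we take $a_w=\infty$, by (M3). So assume that $c_w<\infty$.

If $w\notin P_0$, we work in the chart $y_0=1$, where $g_p=(f+h)\oplus(-p)$. By~\eqref{eq:ts}, we can take $a_w(b)=c_w+b$.

If $w\in P_0$, then $y_0$ and $t'=h-t$ are coordinates and $g=f\oplus y_0t'$. Hence $\me_w(g)=\alpha_w+1$. Restriction to $y_0=0$ gives $\alpha_w\leq c_w$. By (M3), for every $p$ we have
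\[
\me_{(w,\sigma)}(g_p)\leq\me_w(g)=\alpha_w+1\leq c_w+1.
\]
Let $\varphi_w$ be the function attached to $(g,t)$. Proposition~\ref{prop:curve} now reads
\[
\me_{(w,\sigma)}(g_p)=\min\{\varphi_w(\lct_\sigma(p)),c_w+1\}.
\]
For $p=u^m$ with $m\geq2$, the function $g_p$ is the restriction of $(f+y_0h)\oplus(-y'u^m)$ to $y'=y_0$. By (M3) and~\eqref{eq:ts}, we get $\varphi_w(1/m)\leq c_w+1/m$. Since $\varphi_w$ is concave and $\varphi_w(0)=c_w$, all its slopes are at most $1$. In particular $\varphi_w\leq c_w+1$ on $[0,1]$. We conclude that
\begin{equation}\label{eq:aw}
a_w(b)=\varphi_w(\min\{b,1\})=\min\{\varphi_w(b),\varphi_w(1)\},\qquad\varphi_w(1)=\alpha_w+1,
\end{equation}
where the last equality is the case $p=t$.

\subsubsection{}
The number $c_w$ takes finitely many values, so only finitely many functions $a_w$ occur. Put $a=\min_{w\in P}a_w-1$. It is finite because $Z\cap H$ is singular at $x$, and it has the stated shape. Assertion~(1) and the values $a(0)$ and $a(\infty)$ follow from~\eqref{eq:cayley} and~\eqref{eq:aw}. Since $\alpha_w\leq c_w$ on $P_0$, we also have
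\[
a(1)=\min\Big\{\min_{w\in P_0}\alpha_w,\ \min_{w\in P}c_w\Big\}=\min\{a(\infty),a(0)+1\}.
\]

For~(3), suppose that $a$ is not strictly increasing on $[0,1]$. Being concave and non-decreasing, it is then constant on $[b,\infty)$ for some $b<1$, with finite value $\me_x(X,Z)$. Choose $w\in P_0$ with $\alpha_w=\me_x(X,Z)$. Then $c_w\leq\alpha_w+1<\infty$, and the inequalities $1+a\leq a_w\leq\alpha_w+1$ force $\varphi_w=\alpha_w+1$ on $[b,1]$. So the constant $\alpha_w+1$ is polar, and by Lemma~\ref{lem:shift} it is polar on $\{t\neq0\}$. By Theorem~\ref{thm:dly}(1), and by (M1) and (M2) for the graph of $h$ over $Z\setminus H$,
\[
\me_x(X,Z)+1\geq\me(g|_{t\neq0})\geq\me(X\setminus H,Z\setminus H)+1.
\]
This proves~(3).\qed

\subsection{Proof of Theorem~\ref{thm:eff}}
Outside $H$ the ideal $\cI^{c'}$ is trivial, so the minimal exponent there is at least $c'$. Let $x\in Z\cap H$, and keep the notation of Section~\ref{subsec:main}. We have to bound $\alpha_w$ for $w\in P_0$, and we may assume that it is finite. Note that $\alpha_w+1\geq c_w\geq c+1\geq c'$.

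For the function $y_0t'$ we have $\delta\in V^1$, and so $t'\partial\delta=-\partial_{y_0}\delta\in V^1$. That is, $1\in\tV^1(y_0t')$ and $t'\in\tV^2(y_0t')$. Applying~\eqref{eq:ts} to $g=f\oplus y_0t'$, we get near $w$
\[
h^N\in\tV^{c'+1}(g)\qquad\text{and}\qquad t'\in\tV^{\alpha_w+2}(g)\subset\tV^{c'+1}(g).
\]
Hence $t^N=(h-t')^N\in\tV^{c'+1}(g)$. Since $c'+1\leq c_w+1$, Proposition~\ref{prop:phi} gives $\varphi_w(N+1)\geq c'+1$ and $\varphi_w(0)\geq c+1$. By~\eqref{eq:aw} and concavity,
\[
\alpha_w+1=\varphi_w(1)\geq\frac{N\varphi_w(0)+\varphi_w(N+1)}{N+1}\geq c+1+\frac{c'-c}{N+1}.
\]
The theorem now follows from~\eqref{eq:cayley}.\qed

\subsection{Proof of Theorem~\ref{thm:dbrat}}
We cover $Z$ by finitely many affine open sets and take the maximum of the resulting b-divisors. So we may assume that $Z$ has pure codimension $r\geq1$ in a variety $X$ that is smooth over $T$. The minimal exponents of the fibers take finitely many values. By (M5), we can therefore choose $c_0>k+r$ and $c_1>k+r+1$ in Theorem~\ref{thm:fam}. Take $\B=\B_{k+r+1}$ and apply (M5) to $Z_S$.\qed

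\subsection{Examples}

\begin{eg}\label{eg:break}
Let $Z\subset\A^2$ be defined by $f=x^3+x^2t+t^n$ with $n\geq4$, and let $H=\{t=0\}$. For general $b\in(0,1)$, the value $\varphi_0(b)$ is the threshold of integrability of $|f|^{-2c}|t|^{2b-2}$ at the origin. Since $f$ is Newton non-degenerate, this threshold is computed by the two edges of the Newton polygon. Proposition~\ref{prop:curve} gives
\[
a(b)=\min\Big\{\frac{1+b}3,\ \frac{n-1+2b}{2n},\ \frac{n+1}{2n}\Big\},
\]
with breaks at $b=1/2$ and $b=1$. The total gain is $a(\infty)-a(0)=\frac16+\frac1{2n}$. The bound of~\cite{DM} gives $\frac1n$, which is the smallest positive slope of $a$. Adding $j$ squares of new variables to $f$ raises $a$ by $j/2$, so the same shape occurs beyond the log canonical range.
\end{eg}

\begin{eg}\label{eg:sharp}
Write $c=n/e$ with $e\geq2$, and let $d\geq\max\{2,N+1\}$. Take $f=x_1^e+\dots+x_n^e+t^d$, $h=t$ and $c'=c+(N+1)/d$. Then $\me(X,Z\cap H)=c+1$. Since $t^N\in\tV^{(N+1)/d}(t^d)$, we have $h^N\in\cI^{c'}$ by~\eqref{eq:ts}. As $\me(f)=c+1/d$, equality holds in Theorem~\ref{thm:eff}.
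\end{eg}

\begin{eg}\label{eg:range}
Let $f=x_1^2+\dots+x_n^2-t$ over $T=\A^1$. The general fiber is smooth, and we can take $c_0=n/2$. Suppose that Theorem~\ref{thm:fam}(1) held for some $c>c_0+1$ and some b-divisor $\B$. Since $Z$ is smooth, all coefficients of $\B$ would be at most $1$. Then $(\A^2,p^*\B)$ would be log canonical for $p=u_1u_2$. But this base change has minimal exponent $c_0+1<c$. So the range in Theorem~\ref{thm:fam} is optimal.
\end{eg}

\end{document}
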